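# A short proof of equidistribution for expanding planar lines in the space of 3-lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinbock, de Saxcé, Shah and Yang determined exactly when the expanding translates of a planar line segment equidistribute in $\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$. They deduced that almost no point of an irrational line is Dirichlet-improvable. We give a short proof of all five of their main theorems. The only deep input is Ratner's measure classification, which they also use. One lattice point count and some linear algebra in $\mathbb R^3$ replace the non-divergence theorem, the linearization technique, geometric invariant theory and highest weight theory.

## 1. Introduction

### 1.1. The theorem

Let $G=\mathrm{SL}_3(\mathbb R)$, let $X=G/\mathrm{SL}_3(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^3$, and let $\mu_X$ be its $G$-invariant probability measure. Fix $(a,b)\in\mathbb R^2$ and a compact interval $I$ with nonempty interior. Put

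$$
g_t=\operatorname{diag}(e^{2t},e^{-t},e^{-t}),\qquad 
\phi(s)=\begin{pmatrix}1&s&as+b\\0&1&0\\0&0&1\end{pmatrix}.
$$

For $t\ge0$, let $\lambda_t$ be the distribution of $g_t\phi(s)\mathbb Z^3$ when $s$ is uniform in $I$. Convergence of measures is tested against $C_c(X)$. A family of probability measures is *tight*, or has no escape of mass, if for each $\varepsilon>0$ some compact set has measure greater than $1-\varepsilon$ for all of them.

For integers $q\ge1$ put

$$
d(q)=\max\{\operatorname{dist}(qa,\mathbb Z),\operatorname{dist}(qb,\mathbb Z)\},\qquad 
\kappa=\liminf_{q\to\infty}q^2d(q)\in[0,\infty].
$$

The three Diophantine classes of [KSSY] can be described as follows.

- $(a,b)\in\mathcal W_2$ if $\kappa<\infty$.
- $(a,b)\in\mathcal W_2'$ if $\kappa=0$, or equivalently $\inf_q q^2d(q)=0$.
- $(a,b)\in\mathcal W_2^+$ if, for some $\varepsilon>0$, we have $d(q)\le q^{-2-\varepsilon}$ for infinitely many $q$.

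A point $\mathbf x\in\mathbb R^2$ is *Dirichlet-improvable* as a vector, respectively as a linear form, if there is $0<\theta<1$ such that for all large real $N$ the system

$$
\|q\mathbf x+\mathbf p\|_\infty\le\theta N^{-1},\quad 0<|q|\le N^2,
\qquad\text{respectively}\qquad
|\mathbf x\cdot\mathbf q+p|\le\theta N^{-2},\quad 0<\|\mathbf q\|_\infty\le N,
$$

has an integer solution.

**Theorem 1** (Kleinbock–de Saxcé–Shah–Yang [KSSY, Theorems 1.1–1.5]).

**(a)** The family $\{\lambda_t\}_{t>0}$ is tight if and only if $(a,b)\notin\mathcal W_2'$.

**(b)** $\lambda_t\to\mu_X$ as $t\to\infty$ if and only if $(a,b)\notin\mathcal W_2$.

**(c)** Let $\bar\lambda_T=\frac1T\int_0^T\lambda_t\,dt$. The following are equivalent: $\bar\lambda_T\to\mu_X$ as $T\to\infty$; the family $\{\bar\lambda_T\}_{T>0}$ is tight; $(a,b)\notin\mathcal W_2^+$.

**(d)** The following are equivalent: $(a,b)\notin\mathbb Q^2$; the closure of $\{\lambda_t\}_{t\ge0}$ contains $\mu_X$; for almost every $s\in\mathbb R$ the trajectory $\{g_t\phi(s)\mathbb Z^3\}_{t\ge0}$ is dense in $X$.

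**(e)** If $(a,b)\notin\mathbb Q^2$, then for almost every $s$ the point $(s,as+b)$ is not Dirichlet-improvable in either sense. If $(a,b)\in\mathbb Q^2$, every such point is Dirichlet-improvable in both senses.

### 1.2. Earlier work

Shah [Sh] proved equidistribution for analytic curves not contained in a line. Shi and Weiss [SW] proved that $\bar\lambda_T\to\mu_X$ when the line contains a badly approximable vector. The sharp conditions above are due to [KSSY].

The proof in [KSSY] first combines Dani–Margulis non-divergence [DM1], Ratner's theorem [Ra] and linearization [DM2]. This turns a failure of equidistribution into a boundedness statement in some representation of $G$. The main work is then to pass to the standard representation. Non-closed orbits are treated with Kempf's instability theory [Ke] and highest weight vectors. Closed orbits are treated with weight diagrams, Matsushima's criterion and a Galois argument.

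Shah and P. Yang [SY1] extended (a) and (b) to all dimensions, again using linearization and Kempf's theory. Stronger conclusions are known under stronger Diophantine hypotheses. L. Yang [Y] obtained a rate in (b), in dual form, when $d(q)\gg q^{-0.6}$, as a consequence of his effective version of Ratner's theorem. Shah and P. Yang [SY2] proved that almost every trajectory equidistributes when $d(q)\gg q^{-\omega}$ for some $\omega<2$. To our knowledge, the proof in [KSSY] was the simplest one reaching the sharp conditions.

### 1.3. What is new

Our contribution is the proof. It has two steps.

1. **Counting (§3).** A union bound over integer vectors estimates the probability that our random lattice has a nonzero point in a given box. Under the sharp Diophantine condition, this probability is asymptotically at most a constant times the volume of the box.
2. **Rigidity (§4).** The only probability measure that satisfies such a bound and is invariant under the relevant one-parameter unipotent group is $\mu_X$.

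The same count rules out both escape of mass and concentration on proper homogeneous subsets. Ratner's theorem is the only one of the tools listed in §1.2 that we use, and we quote no lemma of [KSSY]. As in [KSSY], we obtain no rate of convergence.

The two steps give a criterion in terms of the function

$$
\delta(t)=\min_{q\ge1}\ \max\{e^{-t}q,\ e^{2t}d(q)\},\qquad t\ge0,
$$

which does not depend on $I$.

**Theorem 2.**

**(i)** For each compact $K\subset X$ there is $\eta>0$ such that $\operatorname{supp}\lambda_t\cap K=\emptyset$ whenever $\delta(t)<\eta$.

**(ii)** For each $\eta>0$, the family $\{\lambda_t:\delta(t)\ge\eta\}$ is tight.

**(iii)** Let $t_i\to\infty$. Then $\lambda_{t_i}\to\mu_X$ if and only if $\delta(t_i)\to\infty$.

This criterion is essentially contained in [KSSY, §§5–7]. The elementary deduction of Theorem 1 from it, in §6, is a condensed form of their arguments. The general plan of combining Ratner's theorem with a direct estimate that excludes the exceptional measures appears, for affine lattices in the plane, in Elkies and McMullen [EM].

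## 2. Coordinates

Throughout, $N=e^t\ge1$ and $c=1+\max_{s\in I}|s|$. The matrix units are denoted by $E_{ij}$. For $v=(p_1,p_2,q)\in\mathbb Z^3$ put

$$
x=p_1+bq,\qquad y=p_2+aq,\qquad \rho=\max\{|x|,|y|\}.
$$

For vectors $v'$ or $v_j$ we write $q',\rho'$ or $q_j,\rho_j$, and so on. Dividing $v$ by a common factor divides $q$ and $\rho$ by that factor. Hence

$$
\delta(t)=\min\bigl\{\max\{q/N,\ N^2\rho\}: v\text{ primitive},\ q\ge1\bigr\}. \tag{1}
$$

For two integer vectors with $q,q'\ge0$ we have

$$
qv'-q'v=(qx'-q'x,\ qy'-q'y,\ 0),\qquad\text{so}\qquad \|qv'-q'v\|_\infty\le q\rho'+q'\rho. \tag{2}
$$

As in [KSSY], we straighten the line with the fixed matrix $z=1+aE_{23}$. Put

$$
\Lambda_{t,s}=zg_t\phi(s)\mathbb Z^3=\bigl\{\bigl(N^2(x+sy),\ y/N,\ q/N\bigr):v\in\mathbb Z^3\bigr\}. \tag{3}
$$

Let $\mu_t=z\lambda_t$ be the distribution of $\Lambda_{t,s}$. Since $z$ is a homeomorphism of $X$ preserving $\mu_X$, it suffices to prove Theorem 2 for $\mu_t$.

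Let $U$ be the group of matrices $u(r)=1+rE_{12}$, $r\in\mathbb R$. By (3),

$$
u(r)\Lambda_{t,s}=\Lambda_{t,\,s+r/N^3}. \tag{4}
$$

For $\alpha,\beta,\gamma>0$ define

$$
B(\alpha,\beta,\gamma)=(-\alpha,\alpha)\times(-\beta,\beta)\times(-\gamma,\gamma),
$$

$$
\Omega(\alpha,\beta,\gamma)=\{\Lambda\in X:\Lambda\cap B(\alpha,\beta,\gamma)\ne\{0\}\}.
$$

The set $\Omega(\alpha,\beta,\gamma)$ is open. We use two standard facts.

**(F1)** *Mahler's criterion.* The sets $X\setminus\Omega(\varepsilon,\varepsilon,\varepsilon)$ are compact, and every compact subset of $X$ lies in one of them.

**(F2)** If $\alpha\beta\gamma<1$, the lattices with no nonzero point in the closure of $B(\alpha,\beta,\gamma)$ form a nonempty open set. Indeed, this set contains $\alpha'\mathbb Z\times\beta'\mathbb Z\times\gamma'\mathbb Z$ whenever $\alpha'>\alpha$, $\beta'>\beta$, $\gamma'>\gamma$ and $\alpha'\beta'\gamma'=1$.

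## 3. The count

In this section and in §5, implied constants depend only on $I$.

**Proposition 3.** Let $\alpha,\beta,\gamma>0$. If $N^{-1}\le\gamma\le\delta(t)$ and $\alpha\le\beta N^3$, then

$$
\mu_t\bigl(\Omega(\alpha,\beta,\gamma)\bigr)\ll \alpha\beta\gamma+\frac{\alpha}{\delta(t)}+\frac{\alpha\gamma^{3/2}}{N^{1/2}}.
$$

*Proof.* Put $Q=\gamma N\ge1$ and $\varepsilon=\alpha N^{-2}\le\beta N$. Suppose that $s\in I$ and $\Lambda_{t,s}\in\Omega(\alpha,\beta,\gamma)$. The box is convex and symmetric, so by (3) there is a primitive $v$ with

$$
0\le q<Q,\qquad |y|<\beta N,\qquad |x+sy|<\varepsilon.
$$

This $v$ belongs to the finite set

$$
V=\{v\text{ primitive}:0\le q<Q,\ \rho\le c\beta N\}.
$$

Every $v\in V$ has $\rho>0$. Indeed, if $q=0$ then $\rho\ge1$. If $q\ge1$, then $q/N<\gamma\le\delta(t)$, so (1) forces

$$
\rho\ge\delta(t)N^{-2}. \tag{5}
$$

For $v\in V$, the set $\{s\in I:|x+sy|<\varepsilon\}$ has length at most $4c\varepsilon/\rho$. This is clear if $|y|\ge\rho/(2c)$. Otherwise $|x|=\rho$ and $|x+sy|\ge\rho/2$ on $I$. The set is then empty unless $\varepsilon>\rho/2$, and in that case $4c\varepsilon/\rho>2c\ge|I|$. Therefore

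$$
\mu_t\bigl(\Omega(\alpha,\beta,\gamma)\bigr)\ll\frac{\alpha}{N^2}\sum_{v\in V}\frac1\rho. \tag{6}
$$

*Terms with $\rho\ge1/2$.* For fixed $q$, the points $(x,y)$ lie in a translate of $\mathbb Z^2$. For each integer $j\ge1$, there are $O(j)$ of them with $j/2\le\rho<(j+1)/2$, and these contribute $O(1)$ to the sum. There are at most $2c\beta N$ relevant values of $j$ and at most $2Q$ values of $q$. The total is $O(\beta\gamma N^2)$.

*Terms with $\rho<1/2$.* Here $q\ge1$, and $q$ determines $v$. List these vectors as $v_1,\dots,v_n$, where $n\le Q$ and $\rho_1\le\dots\le\rho_n$. We claim that

$$
k\le(4Q\rho_k+1)^2\qquad(1\le k\le n). \tag{7}
$$

Among $v_1,\dots,v_k$, let $v$ be the vector with the largest $q$. By (2), the integer vectors $qv_j-q_jv$, for $1\le j\le k$, have last coordinate zero and sup norm at most $2Q\rho_k$. To prove (7), it suffices to show that they are distinct. If those with indices $j$ and $l$ coincide, then

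$$
v_j-v_l=\frac{q_j-q_l}{q}\,v.
$$

The coefficient is an integer because $v$ is primitive. Its absolute value is less than $1$ because $1\le q_j,q_l\le q$. Thus it vanishes, and $j=l$. This proves (7).

Using (5) for $k=1$ and (7) for $k\ge2$, we get

$$
\sum_{k=1}^n\frac1{\rho_k}\le\frac{N^2}{\delta(t)}+\sum_{2\le k\le Q}\frac{4Q}{\sqrt k-1}\ll\frac{N^2}{\delta(t)}+Q^{3/2}.
$$

Substituting the two contributions into (6) proves the proposition. ∎

## 4. A characterization of $\mu_X$

**Proposition 4.** Let $\mu$ be a $U$-invariant probability measure on $X$. Suppose there is a constant $C$ such that $\mu(\Omega(\alpha,\beta,\gamma))\le C\alpha\beta\gamma$ for all $\alpha,\beta,\gamma>0$. Then $\mu=\mu_X$.

We use the following case of Ratner's measure classification [Ra, Theorem 1]; see also [Mo, §1.3].

**Ratner's theorem.** Let $\nu$ be an ergodic $U$-invariant probability measure on $X$. There is a closed connected subgroup $H$, with $U\subset H\subset G$, such that $\nu$ is $H$-invariant and $\operatorname{supp}\nu$ is a single closed $H$-orbit.

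Call a subspace of $\mathbb R^3$ *$\Lambda$-rational* if it is spanned by vectors of $\Lambda$. Let $S$ be the set of lattices $\Lambda\in X$ for which some $U$-invariant line or plane is $\Lambda$-rational. The next two lemmas show that every ergodic $U$-invariant probability measure other than $\mu_X$ is supported in $S$.

**Lemma 5.** Let $\nu$ and $H$ be as in Ratner's theorem. If $H$ preserves a line or a plane in $\mathbb R^3$, then $\operatorname{supp}\nu\subset S$.

*Proof.* Fix $\Lambda\in\operatorname{supp}\nu$ and let $\Delta$ be its stabilizer in $H$. The closed orbit $\operatorname{supp}\nu=H\Lambda$ is homeomorphic to $H/\Delta$. Let $A$ and $A_{\mathbb R}$ be the $\mathbb Q$-span and the $\mathbb R$-span of $\Delta$ in $M_3(\mathbb R)$. Both are algebras containing $1$. In a basis of $\Lambda$ the elements of $A$ are rational matrices, so $A_{\mathbb R}\cong A\otimes_{\mathbb Q}\mathbb R$.

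We first show that $U\subset A_{\mathbb R}$, by the recurrence argument used to prove Borel's density theorem [Fu, Da]. The map $h\Lambda\mapsto hA_{\mathbb R}$, from $H\Lambda$ to a Grassmannian of $M_3(\mathbb R)$, is well defined and continuous. The Plücker coordinates of $u(r)hA_{\mathbb R}$ are polynomials in $r$. So this subspace has a limit as $r\to\infty$, and the limit is fixed by $U$. By Poincaré recurrence, the limit equals $hA_{\mathbb R}$ for $\nu$-almost every $h\Lambda$. Such points are dense in $H\Lambda$, so by continuity $hA_{\mathbb R}$ is fixed by $U$ for every $h\in H$. Taking $h=1$ gives $U\subset A_{\mathbb R}$.

Suppose now that $H$ preserves a line $L$, or a plane $P$. Then $A$ acts on $L$, or on $\mathbb R^3/P$, through a $\mathbb Q$-algebra homomorphism $\chi:A\to\mathbb R$. If $\chi$ were injective, $A$ would be a number field and $A_{\mathbb R}$ a product of fields. This is impossible, because $A_{\mathbb R}$ contains the nonzero nilpotent $E_{12}=u(1)-1$. So $\mathfrak a=\ker\chi$ is a nonzero two-sided ideal of $A$. Put

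$$
W=\bigcap_{m\in\mathfrak a}\ker m\quad\text{in the first case},\qquad 
W=\sum_{m\in\mathfrak a}m\mathbb R^3\quad\text{in the second}.
$$

In the first case $L\subset W\ne\mathbb R^3$, and in the second $0\ne W\subset P$. Thus $W$ is a line or a plane. It is $\Lambda$-rational, since $\mathfrak a$ consists of rational matrices in a basis of $\Lambda$. Since $\mathfrak a$ is an ideal, $W$ is invariant under $A$, and hence under $A_{\mathbb R}\supset U$. So $\Lambda\in S$. ∎

The second lemma is a version in dimension three of a classical fact about groups generated by transvections; compare [Mc].

**Lemma 6.** A closed connected subgroup $H\subset G$ that contains $U$ and preserves no line or plane is equal to $G$.

*Proof.* Let $\mathfrak h$ be its Lie algebra, which also preserves no line or plane. The orbit $He_1$ spans $\mathbb R^3$, so the matrix entry $h_{21}$ is not identically zero on $H$. As $H$ is a connected analytic manifold, there is $h\in H$ with $h_{21}\ne0$ and $(h^{-1})_{21}\ne0$. The rank-one matrices $E=E_{12}$ and $E'=hEh^{-1}$ lie in $\mathfrak h$ and satisfy

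$$
Ee_1=0,\qquad E(he_1)=h_{21}e_1,\qquad E'e_1=(h^{-1})_{21}\,he_1,\qquad E'(he_1)=0.
$$

Choose $0\ne f\in\ker E\cap\ker E'$. These relations show that $(e_1,he_1,f)$ is a basis in which $E$ and $E'$ are nonzero multiples of $E_{12}$ and $E_{21}$. We work in this basis for the rest of the proof.

The algebra $\mathfrak h$ contains $D=[E_{12},E_{21}]=\operatorname{diag}(1,-1,0)$. It therefore contains the components of each of its elements in the eigenspaces of $\operatorname{ad}D$. The eigenspace for the eigenvalue $1$ is spanned by $E_{13}$ and $E_{32}$.

Since $\mathfrak h$ does not preserve the third axis, it has an element with a nonzero $(1,3)$ or $(2,3)$ entry. After swapping the first two basis vectors if necessary, we obtain $Z=E_{13}+\tau E_{32}\in\mathfrak h$ for some $\tau\in\mathbb R$. We compute

$$
[[E_{21},Z],Z]=\tau\operatorname{diag}(1,1,-2),\qquad 
[\operatorname{diag}(1,1,-2),Z]=3(E_{13}-\tau E_{32}).
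$$

Whether or not $\tau=0$, it follows that $E_{13}\in\mathfrak h$. Hence also $E_{23}=[E_{21},E_{13}]\in\mathfrak h$.

The transpose of $\mathfrak h$ contains $E_{12}$ and $E_{21}$ and preserves no line. The same argument applied to it gives $E_{31},E_{32}\in\mathfrak h$. Thus $\mathfrak h=\mathfrak{sl}_3(\mathbb R)$. ∎

*Proof of Proposition 4.* We claim that each $\Lambda\in S$ belongs to

$$
\Omega_n=\Omega(n,n^{-3},n)\cup\Omega(n^3,n^{-2},n^{-2})
$$

for all sufficiently large $n$.

A $U$-invariant line lies in $\ker E_{12}$. If such a line is $\Lambda$-rational, then $\Lambda$ has a nonzero vector with second coordinate zero. Hence $\Lambda\in\Omega(n,n^{-3},n)$ for large $n$.

A $U$-invariant plane $P$ contains $e_1$, since either $E_{12}P=\mathbb Re_1$ or $P=\ker E_{12}$. So $P\cap B(n^3,n^{-2},n^{-2})$ is a centred rectangle of area at least $4n$. If $P$ is $\Lambda$-rational, Minkowski's convex body theorem for the planar lattice $\Lambda\cap P$ gives $\Lambda\in\Omega(n^3,n^{-2},n^{-2})$ for large $n$. This proves the claim.

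By hypothesis, $\mu(\Omega_n)\le2C/n$. Thus $S$ is contained in the $\mu$-null Borel set $\bigcup_m\bigcap_{n\ge m}\Omega_n$. Almost every $U$-ergodic component $\nu$ of $\mu$ gives this set measure zero, so $\operatorname{supp}\nu\not\subset S$. By Lemmas 5 and 6, the group that Ratner's theorem attaches to such a $\nu$ is $G$. Hence almost every ergodic component is $\mu_X$, and $\mu=\mu_X$. ∎

## 5. Proof of Theorem 2

Take a vector $v$ attaining the minimum in (1). By (3), for every $s\in I$ the lattice $\Lambda_{t,s}$ has a nonzero point $w$ with

$$
|w_1|\le c\,\delta(t),\qquad |w_2|\le N^{-3}\delta(t),\qquad |w_3|\le\delta(t). \tag{8}
$$

**(i)** This follows from (8) and (F1).

**(ii)** Let $0<\varepsilon\le\min\{1,\eta\}$. If $\delta(t)\ge\eta$ and $N\ge1/\varepsilon$, Proposition 3 gives

$$
\mu_t\bigl(\Omega(\varepsilon,\varepsilon,\varepsilon)\bigr)\ll\varepsilon(1+\eta^{-1}).
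$$

The measures $\mu_t$ with $1\le N\le1/\varepsilon$ are supported in a common compact set. Tightness now follows from (F1).

**(iii)** Suppose that $\delta(t_i)\to\infty$. By (ii), every subsequential limit $\mu$ of $\mu_{t_i}$ is a probability measure. By (4), the measures $u(r)\mu_t$ and $\mu_t$ differ by $O(|r|N^{-3})$ in total variation, so $\mu$ is $U$-invariant. For fixed $\alpha,\beta,\gamma>0$, Proposition 3 applies to $t_i$ for all large $i$. Since $\Omega(\alpha,\beta,\gamma)$ is open,

$$
\mu\bigl(\Omega(\alpha,\beta,\gamma)\bigr)\le\limsup_{i\to\infty}\mu_{t_i}\bigl(\Omega(\alpha,\beta,\gamma)\bigr)\ll\alpha\beta\gamma.
$$

Proposition 4 gives $\mu=\mu_X$. Hence $\mu_{t_i}\to\mu_X$.

Conversely, suppose that $\delta(t_i)\le R$ along a subsequence. Choose $\beta>0$ with $cR^2\beta<1$. By (8), for large $i$ in this subsequence and all $s\in I$, the lattice $\Lambda_{t_i,s}$ has a nonzero point in the closure of $B(cR,\beta,R)$. By (F2), these measures $\mu_{t_i}$ all vanish on one nonempty open set. So $\mu_{t_i}\not\to\mu_X$. ∎

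## 6. Proof of Theorem 1

It remains to read off the behaviour of $\delta$ from the Diophantine conditions.

**Lemma 7.**

1. $\liminf_{t\to\infty}\delta(t)^3=\kappa$.
2. If $(a,b)\in\mathbb Q^2$, then $\delta(t)\to0$. Otherwise $\limsup_{t\to\infty}\delta(t)=\infty$.
3. If $(a,b)\notin\mathcal W_2^+$, then for each $R\ge1$ the set $\{t\in[0,T]:\delta(t)\le R\}$ has measure $o(T)$ as $T\to\infty$.
4. If $(a,b)\in\mathcal W_2^+$, there are $0<\sigma<1$ and $T_n\to\infty$ such that $\sup_{[\sigma T_n,T_n]}\delta\to0$.

*Proof.* Suppose first that $(a,b)\in\mathbb Q^2$, with common denominator $q$. Then $d$ vanishes on the multiples of $q$. So $\kappa=0$, $(a,b)\in\mathcal W_2^+$ and $\delta(t)\le qe^{-t}$, and all the assertions follow. From now on $(a,b)\notin\mathbb Q^2$, so that $d(q)>0$ for all $q$.

*Part 1.* We have

$$
\max\{e^{-t}q,\ e^{2t}d(q)\}^3\ge q^2d(q),
$$

with equality when $e^{3t}=q/d(q)$. These times of equality tend to infinity with $q$, so $\liminf\delta^3\le\kappa$. Conversely, suppose that $t_i\to\infty$ and $\delta(t_i)$ is bounded. The integers $q_i$ attaining $\delta(t_i)$ satisfy $d(q_i)\to0$, so $q_i\to\infty$. The displayed inequality then gives $\liminf\delta(t_i)^3\ge\kappa$.

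*Parts 2 and 3.* Fix $R\ge1$. By (1), we have $\delta(t)\le R$ exactly when

$$
\log(q/R)\le t\le\tfrac12\log(R/\rho)
$$

for some primitive $v$ with $q\ge1$. This interval is nonempty exactly when $\rho\le R^3q^{-2}$. List these vectors as $v_1,v_2,\dots$ with $q_1\le q_2\le\cdots$, and call the corresponding intervals $J_1,J_2,\dots$. If the list is finite, then $\delta(t)>R$ for all large $t$, and nothing more is needed for this $R$.

Otherwise $q_n\to\infty$. The vectors $v_n$ and $v_{n+1}$ are not proportional, so (2) gives $1\le q_n\rho_{n+1}+q_{n+1}\rho_n$. Also $q_n\rho_{n+1}\le R^3/q_{n+1}\to0$. Therefore, for large $n$,

$$
q_{n+1}\ge\frac1{2\rho_n}\ge\frac{q_n^2}{2R^3}. \tag{9}
$$

For large $n$, the interval $J_n$ thus ends no later than $\frac12\log(2Rq_{n+1})$, while $J_{n+1}$ begins at $\log(q_{n+1}/R)$. So for large $n$ the time $\frac34\log q_{n+1}$ lies after $J_1,\dots,J_n$ and before all the other intervals. Hence $\delta(t)>R$ for arbitrarily large $t$, which proves part 2.

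If $(a,b)\notin\mathcal W_2^+$, then $\rho_n\ge d(q_n)\ge q_n^{-2-o(1)}$, so

$$
|J_n|=\tfrac12\log\frac{R^3}{q_n^2\rho_n}=o(\log q_n).
$$

Only intervals with $\log q_n\le T+\log R$ meet $[0,T]$. By (9), $\log q_{n+1}\ge\frac32\log q_n$ for large $n$, so the sum of $\log q_n$ over these intervals is $O(T)$ as $T\to\infty$. Their total length is therefore $o(T)$, which proves part 3.

*Part 4.* Choose $\varepsilon>0$ such that $d(q)\le q^{-2-5\varepsilon}$ for infinitely many $q$. For each such $q$,

$$
\delta(t)\le q^{-\varepsilon}\qquad\text{whenever}\qquad(1+\varepsilon)\log q\le t\le(1+2\varepsilon)\log q.
$$

Take $\sigma=(1+\varepsilon)/(1+2\varepsilon)$, and let $T_n$ run through the right endpoints. ∎

*Proof of Theorem 1.*

**(a)** By Theorem 2(i) and (ii), the family is tight if and only if $\inf_{t>0}\delta(t)>0$. Since $\delta(t)\ge e^{-t}$, Lemma 7(1) shows that this is equivalent to $\kappa>0$.

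**(b)** By Theorem 2(iii), $\lambda_t\to\mu_X$ if and only if $\delta(t)\to\infty$. By Lemma 7(1), this is equivalent to $\kappa=\infty$.

**(c)** Suppose that $(a,b)\notin\mathcal W_2^+$. Given $f\in C_c(X)$ and $\varepsilon>0$, Theorem 2(iii) provides $R\ge1$ such that $|\lambda_t(f)-\mu_X(f)|<\varepsilon$ whenever $t>R$ and $\delta(t)>R$. By Lemma 7(3), the other times in $[0,T]$ have measure $o(T)$. Hence $\bar\lambda_T\to\mu_X$.

Convergence to the probability measure $\mu_X$ implies tightness, because the averages with $T$ bounded are supported in a common compact set.

Finally, suppose that $(a,b)\in\mathcal W_2^+$. By Lemma 7(4) and Theorem 2(i), every compact $K$ satisfies $\bar\lambda_{T_n}(K)\le\sigma<1$ for large $n$. So the averages are not tight.

**(d)** Suppose that $(a,b)\notin\mathbb Q^2$. By Lemma 7(2), there are $t_i\to\infty$ with $\delta(t_i)\to\infty$. By Theorem 2(iii), $\lambda_{t_i}\to\mu_X$ for every choice of $I$. For a nonempty open set $O\subset X$ and an integer $n\ge0$, consider the closed set

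$$
F=\{s\in\mathbb R:g_t\phi(s)\mathbb Z^3\notin O\text{ for all }t\ge n\}.
$$

For every interval $I$ we have

$$
\frac{|F\cap I|}{|I|}\le1-\liminf_{i\to\infty}\lambda_{t_i}(O)\le1-\mu_X(O)<1.
$$

By the Lebesgue density theorem, $F$ is null. Let $n$ vary, and let $O$ run through a countable base. We conclude that *for almost every $s$, the trajectory visits every nonempty open set at arbitrarily large times.*

Suppose instead that $(a,b)\in\mathbb Q^2$. By Lemma 7(2) and Theorem 2(i), the smooth map $(t,s)\mapsto g_t\phi(s)\mathbb Z^3$ is proper on $[0,\infty)\times I$. Its image is closed, and it is $\mu_X$-null because $\dim X=8$. The complement is a nonempty open set on which every $\lambda_t$ vanishes and which no trajectory with $s\in I$ enters. So both of the other conditions in (d) fail.

**(e)** Put $\mathbf x=(s,as+b)$. The lattice $g_t\phi(s)\mathbb Z^3$ and its dual are

$$
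\bigl\{\bigl(N^2(p+\mathbf x\cdot\mathbf q),\ \mathbf q/N\bigr):(p,\mathbf q)\in\mathbb Z^3\bigr\}
\quad\text{and}\quad
\bigl\{\bigl(q/N^2,\ -N(q\mathbf x+\mathbf p)\bigr):(q,\mathbf p)\in\mathbb Z^3\bigr\}.
$$

If $\mathbf x$ is improvable as a linear form, the first lattice has a nonzero point in the closure of $B(\theta,1,1)$ for all large $t$. If $\mathbf x$ is improvable as a vector, the second has a nonzero point in the closure of $B(1,\theta,\theta)$ for all large $t$. Duality is a homeomorphism of $X$, so in either case (F2) shows that the trajectory eventually avoids a nonempty open set. When $(a,b)\notin\mathbb Q^2$, the proof of (d) shows that this happens only for a null set of $s$.

Now let $a=k/m$ and $b=l/m$, with integers $k,l$ and $m\ge1$. Then $\mathbf x\cdot(-k,m)=l$, so $\mathbf x$ is improvable as a linear form. For large $N$, Dirichlet's theorem gives an integer $1\le q'\le N^2/m$ with $\operatorname{dist}(q's,\mathbb Z)\le m/N^2$. For $q=mq'$, the point $q\mathbf x$ is within $m(m+|k|)/N^2$ of $\mathbb Z^2$. So $\mathbf x$ is also improvable as a vector. ∎
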